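\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\RR}{\mathbb R}
\newcommand{\del}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vl}{v_{\rm lin}}

\begin{document}

\title{The wave and Klein-Gordon system under null condition in dimension two: a proof with one Lorentz boost}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Dong's global existence and decay theorem for the wave and Klein-Gordon system with null forms $Q_{\alpha\beta}$ in $\RR^{2+1}$. The bootstrap consists of one inequality for the null form, uses at most one Lorentz boost, and needs only elementary estimates for free solutions. Under the smallness condition of that theorem, the stated bound $|v|\lesssim\la t\ra^{-1}$ can fail even for a free Klein-Gordon solution. We prove every other assertion under that condition, and we show that this bound holds exactly when it holds for the free solution with the same data.
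\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Model of interest}

Let $\Box=-\del_t^2+\Delta$ and $Q_{\alpha\beta}(f,g)=\del_\alpha f\,\del_\beta g-\del_\beta f\,\del_\alpha g$. Given real constants $P_i^{\alpha\beta}$, put $F_i=P_i^{\alpha\beta}Q_{\alpha\beta}$. This paper concerns the Cauchy problem
\begin{equation}\label{eq:model}
\begin{gathered}
-\Box u=F_1(u,v),\qquad -\Box v+v=F_2(u,v)\qquad\text{in }\RR^{2+1},\\
(u,\del_tu,v,\del_tv)|_{t=0}=(u_0,u_1,v_0,v_1).
\end{gathered}
\end{equation}
We write $r=|x|$, $\la s\ra=(1+s^2)^{1/2}$ and $\|\cdot\|=\|\cdot\|_{L^2(\RR^2)}$. Greek indices run over $0,1,2$ and Latin ones over $1,2$. Implicit constants may depend on $P_i^{\alpha\beta}$ and on the parameter $\delta$ below.

\paragraph{Brief history}

In three space dimensions, small global solutions go back to Georgiev \cite{G90}, whose result was extended by Katayama \cite{Kat}. In two dimensions, Ma \cite{Ma} treated compactly supported data for related systems. Stingo \cite{St} and Ifrim and Stingo \cite{IS} studied quasilinear systems with mildly decaying data.

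The theorem considered here is Theorem 1.1 of Dong \cite{D}; we refer to the arXiv version. Its proof is a contraction in a norm with nine parts. It combines ghost weight and conformal energies, a Klainerman-Sobolev inequality, Georgiev's Klein-Gordon decay theorem \cite{G92}, auxiliary potentials for $u$, and a normal form for those potentials. Dong, Ma and Yuan \cite{DMY} replaced the contraction by a bootstrap, still based on auxiliary wave equations. They also allow the null form $Q_0$, which we do not treat, and they put an extra logarithmic weight on the Klein-Gordon data.

\paragraph{Major difficulties and key ideas}

Both of these arguments apply several boosts $L_a=x_a\del_t+t\del_a$ to $v$ and estimate the result in $L^2$. The smallness condition of \cite{D} does not permit this. For a free solution,
\[
L_1^2v|_{t=0}=x_1\del_1v_0+x_1^2(\Delta v_0-v_0),
\]
which is not in $L^2$ for the admissible datum $v_0=\eps\la r\ra^{-5/2}$. Cheng \cite{Ch} noted this need for high weights in a related system. We therefore commute with at most one boost.

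Our bootstrap assumption \eqref{eq:boot} involves only the null form, measured in $L^1_tL^2_x$ on the shells $t+\la r\ra\sim R$. Duhamel's formula then writes $u$ and $v$ as superpositions of free solutions with compactly supported data, and the decay of those is elementary.

The bootstrap closes because of a count of derivatives. Up to a factor $R^\delta$, the null form has size $R^{-1}$ with seven derivatives and size $1$ with fourteen. So it has size $R^{-4/7}$ with ten. Since $4/7>1/2$, this already gives the sharp time decay at order seven, apart from a mild loss near the axis $r=0$. Local energy decay for the wave equation absorbs that loss. Once the solution is global, one integration by parts in the null form recovers the stated rates near the axis. No contraction, auxiliary potential or normal form is needed, and neither is the theorem of \cite{G92}.

The individual tools are known.
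\begin{itemize}
\item The flux bound \eqref{eq:flux} is Alinhac's ghost weight estimate \cite{Al}, applied to the Klein-Gordon equation in \cite{D}. The bound for $Y\psi$ in Lemma \ref{lem:L2} contains the conformal energy estimate.
\item Local energy decay is used as in Keel, Smith and Sogge \cite{KSS}. Hidano and Yokoyama \cite{HY} combined it with ghost weights and a single boost for wave equations in three dimensions. Dyadic spacetime regions and few vector fields are central in \cite{IS}.
\item Sobolev inequalities on hyperboloids come from Klainerman \cite{Kl}. The bound \eqref{eq:hess} is of Klainerman-Sideris type \cite{KS} and appears in \cite{D}. Identities such as \eqref{eq:profile} are standard, see \cite{IP}.
\item The divergence form of $Q_{\alpha\beta}$ is exploited in \cite{Kat,D}, and related integrations by parts appear in \cite{Li,Ch}.
\end{itemize}

\paragraph{Main theorem}

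Let $\vl$ be the solution of $-\Box\vl+\vl=0$ with data $(v_0,v_1)$.

\begin{theorem}\label{thm:main}
Let $N\ge14$ and $\delta>0$. There is $\eps_0>0$ with the following property. If $\eps<\eps_0$ and
\begin{equation}\label{eq:small}
\sum_{k\le N+1}\big(\|\la r\ra^k\nabla^ku_0\|+\|\la r\ra^{k+1}\nabla^kv_0\|\big)
+\sum_{k\le N}\big(\|\la r\ra^{k+1}\nabla^ku_1\|+\|\la r\ra^{k+2}\nabla^kv_1\|\big)\le\eps,
\end{equation}
then \eqref{eq:model} has a global solution, and
\begin{gather}
|u|\lesssim\eps\la t\ra^{-1/2+\delta},\qquad
|\del u|\lesssim\eps\la t-r\ra^{-3/4}\la t\ra^{-1/2},\label{eq:udecay}\\
|v-\vl|\lesssim\eps\la t\ra^{-1},\qquad
|v|\lesssim\la t\ra^{-1}\Big(\eps+\int_{|y|\le\la t\ra}|v_0|\,dy\Big).\label{eq:vdecay}
\end{gather}
\end{theorem}

Condition \eqref{eq:small} is that of \cite{D} with its $L^1$ assumptions on $u_0,u_1$ removed. The conclusion differs from the one stated there in one respect: \cite{D} asserts $|v|\lesssim\la t\ra^{-1}$ with no further condition. That assertion is false.

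\begin{proposition}\label{prop:false}
For every $\eps>0$ there are data satisfying \eqref{eq:small}, with $u_0=u_1=v_1=0$, whose solution has $\sup_{t\ge0}t\,|v(t,0)|=\infty$.
\end{proposition}

By \eqref{eq:vdecay}, the bound $|v|\lesssim\la t\ra^{-1}$ holds if and only if it holds for $\vl$. In particular it holds whenever $v_0\in L^1$, which is implied by the logarithmic weight in \cite{DMY}. Under \eqref{eq:small} alone, the integral in \eqref{eq:vdecay} is $O(\eps\log^{1/2}(2+t))$.

\paragraph{Organisation}

Section \ref{sec:pre} fixes the notation and collects standard inequalities. Section \ref{sec:lin} contains the linear estimates and the proof of Proposition \ref{prop:false}. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:pre}

\subsection{Basic notations}

It is enough to treat $N=14$ and $\delta\le1/100$. Set
\[
\rho=\la t-r\ra,\qquad \tau=t+\la r\ra,\qquad\text{so that}\quad \rho\lesssim\tau\lesssim\la r\ra\rho\quad(t\ge0).
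\]
With $\Omega=x_1\del_2-x_2\del_1$ and $S=t\del_t+r\del_r$, we use three families of operators:
\[
Z\in\{\del_1,\del_2,\Omega\},\qquad
\Gamma\in\{\del_t,\del_1,\del_2,\Omega,L_1,L_2\},\qquad
Y\in\{\Gamma,\ S+1\}.
\]
Inside a norm, a sum over the family is understood, and $Z^{\le k}$ stands for all products $Z^I$ of length $|I|\le k$. Similarly, $Q(f,g)$ is the array of all $Q_{\alpha\beta}(f,g)$. The good derivatives are $G_a=\del_a+(x_a/r)\del_t$, and we put
\[
Df=|Gf|+\rho\tau^{-1}|\del f|.
\]

The letters $R,R'$ denote numbers in $\{1,2,4,\dots\}$. For a time $T\in(0,\infty]$, define
\[
\Sigma_R=\{0\le t\le T,\ R/2\le\tau\le2R\},\qquad \|f\|_R=\|f\|_{L^1_tL^2_x(\Sigma_R)}.
\]
Fix a smooth partition of unity $\chi_R=\chi(\tau/R)$ with $\operatorname{supp}\chi\subset[1/2,2]$. Then $|Z^I\chi_R|+|\Gamma\chi_R|+R|\del Z^I\chi_R|\lesssim1$. The function $\tau$ increases along future causal curves. Hence data and sources supported in $\{\tau>c\}$ do not affect a solution on $\{\tau\le c\}$.

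A \emph{free solution} of mass $m\in\{0,1\}$ solves $-\Box\psi+m^2\psi=0$ for all times. Its conserved energy norm is $\|\psi\|_E=\|(\del\psi,m\psi)\|$. We write $\Lambda_m=(m^2-\Delta)^{1/2}$.

\subsection{Estimates for commutators and null forms}

Each $\Gamma$ commutes with $\Box$, and $[\Box,S]=2\Box$. The commutator $[\Gamma,\del]$ is a constant combination of the $\del$'s, and $[Z,Y]$ is one of the $\Gamma$'s. Also, $\Gamma Q(f,g)-Q(\Gamma f,g)-Q(f,\Gamma g)$ is a constant combination of the components of $Q(f,g)$. See \cite{So}.

\begin{lemma}
For $t\ge0$ we have $|\del f|\lesssim Df$ where $r\le t/2$, and everywhere
\begin{align}
\tau Df&\lesssim|Yf|+|f|,\label{eq:D}\\
\tau|Q(f,g)|&\lesssim|\Gamma f||\del g|+|\del f||\Gamma g|,\label{eq:null1}\\
|Q(f,g)|&\lesssim Df\,|\del g|+1_{\{r\ge t/2\}}|\del f||Gg|.\label{eq:null2}
\end{align}
\end{lemma}

\begin{proof}
The first claim holds because $\rho\sim\tau$ in that region. Let $L_r=r\del_t+t\del_r$. Then
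\[
(t\pm r)(\del_t\pm\del_r)=S\pm L_r,\qquad t\,r^{-1}\Omega=r^{-1}(x_1L_2-x_2L_1),
\]
which gives \eqref{eq:D}. Now write $Q$ in the frame $\del_t,\del_r,r^{-1}\Omega$. The only component without an angular derivative is $\del_tf\del_rg-\del_rf\del_tg$. It is unchanged if $\del_r$ is replaced by $\del_t+\del_r$ or by $L_r/t$, or if $\del_t$ is replaced by $L_r/r$. This gives \eqref{eq:null1} and $|Q(f,g)|\lesssim|Gf||\del g|+|\del f||Gg|$, hence \eqref{eq:null2}.
\end{proof}

\subsection{Sobolev-type and dispersive inequalities}

Let $f$ be compactly supported in $\RR^2$. Sobolev's inequality on the circle, followed by integration in the radius, gives
\begin{equation}\label{eq:radial}
|f(x)|^2\lesssim\sum_{j\le1}\int_{|y|\ge r}|\Omega^jf|\,|\nabla\Omega^jf|\,\frac{dy}{|y|}.
\end{equation}
Using the ordinary Sobolev inequality for $r\le1$, we deduce
\begin{equation}\label{eq:sob}
\la r\ra^{1/2}|f|\lesssim\|Z^{\le2}f\|,\qquad \|f\|_{L^\infty}\lesssim\|\la r\ra^{-1/2}Z^{\le2}f\|.
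\end{equation}
Integration by parts gives Hardy's inequality $\|f\|\le\|r\nabla f\|$. Since each $Z$ is skew-adjoint, it also gives $\|Z^{\le k}f\|^2\lesssim\|Z^{\le k-1}f\|\,\|Z^{\le k+1}f\|$. Therefore
\begin{equation}\label{eq:interp}
\|Z^{\le10}f\|\lesssim\|Z^{\le7}f\|^{4/7}\|Z^{\le14}f\|^{3/7}.
\end{equation}

We quote the standard dispersive estimates in $\RR^2$, for instance from \cite[Theorem 1]{GPW}. Let $\dot P_\lambda$ ($\lambda\in2^{\mathbb Z}$) and $P_\lambda$ ($\lambda=1,2,4,\dots$) be the homogeneous and inhomogeneous Littlewood-Paley projections. Then
\begin{equation}\label{eq:disp}
\|e^{it\Lambda_0}\dot P_\lambda f\|_{L^\infty}\lesssim|t|^{-1/2}\lambda^{3/2}\|\dot P_\lambda f\|_{L^1},\qquad
\|e^{it\Lambda_1}P_\lambda f\|_{L^\infty}\lesssim\la t\ra^{-1}\lambda^2\|P_\lambda f\|_{L^1}.
\end{equation}
Summing over $\lambda$, we find that free solutions satisfy
\begin{align}
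|\psi(t)|&\lesssim|t-s|^{-1/2}\|\del\psi(s)\|_{W^{1,1}}&&(m=0),\label{eq:dispW}\\
|\psi(t)|+|\del\psi(t)|&\lesssim\la t-s\ra^{-1}\|(\del\psi,\psi)(s)\|_{W^{3,1}}&&(m=1).\label{eq:dispK}
\end{align}

\section{$L^2$ and $L^\infty$ estimates for linear equations}\label{sec:lin}

\subsection{$L^2$ estimates}

\begin{lemma}\label{lem:L2}
Let $\psi$ be a free solution of finite energy.

(i) If $|\nabla\sigma|\le1$ on $\RR^2$ and $\psi^\sigma(y)=\psi(\sigma(y),y)$, then $\|(\nabla\psi^\sigma,m\psi^\sigma)\|\le\|\psi\|_E$. In particular,
\begin{equation}\label{eq:flux}
\|\rho^{-(1+\delta)/2}(G\psi,m\psi)\|_{L^2(\RR^{2+1})}\lesssim\|\psi\|_E.
\end{equation}

(ii) Suppose that $m=0$ and that the data at a time $s\ge0$ have compact support. Let $(f,M)$ be either $(\del\psi,\|\psi\|_E)$ or $(Y\psi,\|\tau\del\psi(s)\|)$. Then, for fixed $0\le\mu<1/2$,
\[
\sup_t\|f(t)\|\lesssim M,\qquad\int_0^{2R}\|\la r\ra^{-\mu}f(t)\|\,dt\lesssim R^{1-\mu}M.
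\]
\end{lemma}

\begin{proof}
(i) The energy flux through the graph of $\sigma$ is
\[
\int|\nabla\psi^\sigma|^2+(1-|\nabla\sigma|^2)|(\del_t\psi)^\sigma|^2+m^2|\psi^\sigma|^2\,dy.
\]
It equals $\|\psi\|_E^2$ when $\sigma$ is bounded, and the general case follows by truncation and Fatou's lemma. For $\sigma=r+c$ we have $\nabla\psi^\sigma=(G\psi)^\sigma$. Integration against $\la c\ra^{-1-\delta}dc$ gives \eqref{eq:flux}.

(ii) Let $(\psi_0,\psi_1)$ be the data at time $s$. Each $f$ is a free wave, and $\del_tf(s)$ is a divergence. This is clear for $\del\psi$. In the other cases, at time $s$,
\begin{gather*}
\del_t\Omega\psi=\del_2(x_1\psi_1)-\del_1(x_2\psi_1),\qquad
\del_tL_a\psi=\del_a(s\psi_1)+\operatorname{div}(x_a\nabla\psi_0),\\
\del_t(S+1)\psi=\operatorname{div}(s\nabla\psi_0+x\psi_1).
\end{gather*}
By these formulas and Hardy's inequality, $f=\sum_\pm e^{\pm it\Lambda_0}g_\pm$ with $\|g_\pm\|\lesssim M$. This gives the first bound.

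Suppose that $\hat g$ is supported in the sector $\xi_1\ge|\xi_2|$. There the map $\xi\mapsto(|\xi|,\xi_2)$ is injective, with Jacobian comparable to $1$. Plancherel's theorem in $(t,x_2)$ gives $\|e^{\pm it\Lambda_0}g\|_{L^2_{t,x_2}}\lesssim\|g\|$ for each $x_1$. Four rotated sectors cover the plane, so
\[
\|f\|_{L^2(\RR\times\{r\le\lambda\})}\lesssim\lambda^{1/2}M.
\]
Apply Cauchy-Schwarz in $t$ and sum over dyadic $1\le\lambda\le R$. On $r\ge R$, use the first bound.
\end{proof}

Now let $-\Box\phi+m^2\phi=f$, with compactly supported data. Define
\[
E_R(\phi)=\|(\del\phi,m\phi)(0)\|+\sum_{R'\le R}\|f\|_{R'},\qquad
C_R(\phi)=\|\tau\del\phi(0)\|+\sum_{R'\le R}R'\|f\|_{R'},
\]
the second only for $m=0$. To estimate $\phi$ on $\Sigma_R$, we may replace $f$ by $1_{\{\tau\le2R\}}f$. Duhamel's formula, Minkowski's inequality and Lemma \ref{lem:L2} then give
\begin{equation}\label{eq:E}
\|(\del\phi,m\phi)\|_{L^\infty L^2(\Sigma_R)}+\|\rho^{-(1+\delta)/2}(G\phi,m\phi)\|_{L^2(\Sigma_R)}\lesssim E_R(\phi).
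\end{equation}
For $m=0$ and $0\le\mu<1/2$, they also give
\begin{equation}\label{eq:C}
\begin{gathered}
\|\la r\ra^{-\mu}\del\phi\|_R\lesssim R^{1-\mu}E_R(\phi),\\
\|\la r\ra^{-\mu}Y\phi\|_R\lesssim R^{1-\mu}C_R(\phi),\qquad
\|Y\phi\|_{L^\infty L^2(\Sigma_R)}\lesssim C_R(\phi).
\end{gathered}
\end{equation}

\subsection{$L^\infty$ estimates}

\begin{lemma}\label{lem:Linf}
Let $\psi$ be a free solution whose data at a time $s\ge0$ are supported in $\{R/2\le\tau\le2R\}$. Put $A=\|Z^{\le3}(\del\psi,m\psi)(s)\|$. In the region $t\ge s$ we have, for $m=0$,
\begin{equation}\label{eq:W}
|\del\psi|\lesssim A\la r\ra^{-1/2}\min\{1,R/\rho\},\qquad
\|D\psi\|_{L^1L^\infty(\Sigma_{R'})}\lesssim AR\,(R')^{-1/2+\delta},
\end{equation}
and, for $m=1$,
\begin{equation}\label{eq:K}
|\psi|+|\del\psi|\lesssim A\min\Big\{\frac R\tau,\Big(\frac R{\la r\ra\tau}\Big)^{1/2}\Big\},\qquad
|\Gamma\psi|\lesssim AR\la r\ra^{-1/2}.
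\end{equation}
\end{lemma}

\begin{proof}
On the support of $\psi$ we have $r\le t+2R$. There $\tau\sim R$ if $t\le4R$, and $\tau\sim t-s$ if $t\ge4R$. By Cauchy-Schwarz, the norms of the data in \eqref{eq:dispW} and \eqref{eq:dispK} are $O(AR)$.

Let $m=0$. Use $\rho\lesssim\tau\sim R$ for $t\le4R$, and use \eqref{eq:D} and \eqref{eq:dispW} for $t\ge4R$. This gives
\[
\rho|\del\psi|\le\tau D\psi\lesssim R|\del\psi|+|Y\psi|+AR\tau^{-1/2}.
\]
Apply Lemma \ref{lem:L2}(ii) to $Z^{\le2}\psi$ with $\mu=1/2-\delta$, and then \eqref{eq:sob}. We obtain
\[
R|\del\psi|+|Y\psi|\lesssim AR\la r\ra^{-1/2},\qquad
\int_0^{2R'}\big(R\|\del\psi\|_{L^\infty}+\|Y\psi\|_{L^\infty}\big)\,dt\lesssim AR\,(R')^{1/2+\delta}.
\]
These bounds imply \eqref{eq:W}.

Let $m=1$. Evaluating energies at time $s$, and removing second time derivatives by the equation, we get $\|\Gamma Z^{\le2}\psi\|_E\lesssim AR$. So \eqref{eq:sob} gives the bound for $\Gamma\psi$. The bound by $AR/\tau$ follows from \eqref{eq:sob} for $t\le4R$ and from \eqref{eq:dispK} for $t\ge4R$. It implies the remaining bound when $r\le1$.

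For $r\ge1$, let $g$ be $\psi$ or $\del_\alpha\psi$, and let $(t,x)$ be a point of the support. Choose $c>0$ so that the hyperboloid $\sigma(y)=(c+|y|^2)^{1/2}-3R$ passes through $(t,x)$. For $j\le1$,
\[
\del_a\Omega^jg^\sigma=\frac{\big((L_a+3R\del_a)\Omega^jg\big)^\sigma}{\sigma+3R},
\]
and $\sigma+3R\ge t+3R\gtrsim\tau$ when $|y|\ge r$. The free solutions $\Omega^jg$ and $(L_a+3R\del_a)\Omega^jg$ have energy norms $O(A)$ and $O(AR)$. By Lemma \ref{lem:L2}(i), the same bounds hold for their $L^2$ norms on the hyperboloid. Now \eqref{eq:radial}, applied to $g^\sigma$, gives $r|g(t,x)|^2\lesssim A^2R/\tau$.
\end{proof}

\subsection{The free Klein-Gordon solution}

\begin{lemma}\label{lem:vlin}
Under \eqref{eq:small}, $|\vl|\lesssim\la t\ra^{-1}\big(\eps+\int_{|y|\le\la t\ra}|v_0|\,dy\big)$.
\end{lemma}

\begin{proof}
Fix $t$. Split $v_0$ smoothly into a part supported in $r\le\la t\ra$ and a part supported in $r\ge\la t\ra/2$. The second part is $O(\eps/\la t\ra)$ in $H^2$, so Sobolev's inequality handles its evolution. For the first part and for $v_1$, use \eqref{eq:dispK}. Here \eqref{eq:small} and Cauchy-Schwarz give $\|(\nabla v_0,v_1)\|_{W^{3,1}}\lesssim\eps$.
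\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:false}]
If $u_0=u_1=v_1=0$, the solution is $(0,\vl)$. Let $X$ be the Banach space of those $v_0$ for which the norm in \eqref{eq:small} is finite. Each map $\ell_t(v_0)=t\,\vl(t,0)$ is a bounded functional on $X$. For $v_0\in C_c^\infty$, let $b(\omega)$ be the mean of $\hat v_0$ on the circle $\la\xi\ra=\omega$. One integration by parts gives
\[
\ell_t(v_0)=\frac t{2\pi}\int_1^\infty\cos(t\omega)\,b(\omega)\,\omega\,d\omega=-\frac{\sin t}{2\pi}\int v_0\,dx+o(1)\qquad(t\to\infty).
\]
Take $\varphi\in C_c^\infty(\{1<r<2\})$ with integral $1$. The function $\sum_{j=1}^n4^{-j}\varphi(2^{-j}x)$ has integral $n$, and its norm in $X$ is $O(n^{1/2})$. Hence $\sup_t\|\ell_t\|_{X^*}=\infty$. By the uniform boundedness principle, $\ell_t(v_0)$ is unbounded for some $v_0\in X$. Multiply this $v_0$ by a small constant.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

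\subsection{The bootstrap assumption}

We may assume that the data have compact support, provided that no constant depends on the support. Indeed, cutting the data off at $r\sim n$ changes \eqref{eq:small} by at most a constant factor. By finite speed of propagation, the resulting solutions agree on any bounded set once $n$ is large.

There is a unique local solution in $C_tH^{15}\cap C^1_tH^{14}$, and it continues as long as $\del u$ and $\del v$ stay bounded \cite{So}. Write $Q=Q(u,v)$. Suppose that $T$ is less than the lifespan and that
\begin{equation}\label{eq:boot}
\boxed{\ \|Z^{\le14}Q\|_R+\|\Gamma Z^{\le7}Q\|_R+R\,\|Z^{\le7}Q\|_R\le\eps R^\delta\quad\text{for all }R.\ }
\end{equation}

Condition \eqref{eq:small} gives
\begin{equation}\label{eq:data}
\|\la r\ra Z^{\le14}(\del u,\del v,v)(0)\|+\|Z^{\le14}u_0\|+\|\la r\ra^2\nabla\del u(0)\|\lesssim\eps.
\end{equation}
By Sobolev's inequality, it follows that $\|\la r\ra^2Z^{\le7}Q(0)\|\lesssim\eps^2$. We use the equations to express second time derivatives at $t=0$. Then \eqref{eq:boot} implies
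\begin{equation}\label{eq:sizes}
E_R(Z^{\le14}u)+E_R(Z^{\le14}v)+E_R(\Gamma Z^{\le7}u)+E_R(\Gamma Z^{\le7}v)+C_R(Z^{\le7}u)\lesssim\eps R^\delta.
\end{equation}

\begin{lemma}\label{lem:decay}
Let $(k,\gamma)$ be $(7,\frac47-\delta)$ or $(4,1-\delta)$. For $|I|\le k$ and $t\le T$,
\begin{align}
|\del Z^Iu|&\lesssim\eps\la r\ra^{-1/2}\rho^{-\gamma}\lesssim\eps\tau^{-1/2},&
\|DZ^Iu\|_{L^1L^\infty(\Sigma_R)}&\lesssim\eps R^{1/2-\gamma+\delta},\label{eq:pu}\\
|\del Z^Iv|&\lesssim\eps\tau^{-1}\big(\tau/\la r\ra\big)^{1-\gamma},&
|\Gamma Z^Iv|&\lesssim\eps\tau^{1-\gamma}\la r\ra^{-1/2}.\label{eq:pv}
\end{align}
\end{lemma}

\begin{proof}
In both cases
\[
\int_0^T\|Z^{\le k+3}(\chi_RQ)\|\,dt\lesssim\eps R^{-\gamma}.
\]
For $k=4$ this is contained in \eqref{eq:boot}. For $k=7$ it follows from \eqref{eq:boot}, \eqref{eq:interp} and H\"older's inequality in $t$. By \eqref{eq:data}, the data cut off by $\chi_R(0,\cdot)$ have energy norm $O(\eps R^{-1})$ after up to ten $Z$'s are applied.

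Split the data and the sources by the partition $\chi_R$, and apply Duhamel's formula. This writes $Z^Iu$ and $Z^Iv$ as superpositions of solutions of the kind in Lemma \ref{lem:Linf}. At scale $R$, the amplitudes $A$ add up to $O(\eps R^{-\gamma})$. Only scales $R\le2\tau$ contribute at a given point. Since $1/2<\gamma<1$, we have
\begin{gather*}
\sum_{R\le2\tau}R^{1-\gamma}\lesssim\tau^{1-\gamma},\qquad
\sum_RR^{-\gamma}\min\{1,R/\rho\}\lesssim\rho^{-\gamma},\\
\sum_RR^{-\gamma}\min\Big\{\frac R\tau,\Big(\frac R{\la r\ra\tau}\Big)^{1/2}\Big\}\lesssim\frac1\tau\Big(\frac\tau{\la r\ra}\Big)^{1-\gamma}.
\end{gather*}
The lemma now follows from \eqref{eq:W} and \eqref{eq:K}.
\end{proof}

\subsection{Global existence}

\begin{proposition}\label{prop:improve}
If \eqref{eq:boot} holds, then its left side is $O(\eps^2R^\delta)$.
\end{proposition}

\begin{proof}
Let $|I|\le7$ and $\gamma=\frac47-\delta$. We first prove two bilinear estimates.

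Let $\phi$ solve an inhomogeneous Klein-Gordon equation. By \eqref{eq:null2} and \eqref{eq:pu}, on $\Sigma_R$,
\[
|Q(Z^Iu,\phi)|+|\del Z^Iu||\phi|\lesssim DZ^Iu\,\big(|\del\phi|+|\phi|\big)+\eps R^{-1/2}\rho^{-\gamma}\big(|G\phi|+|\phi|\big).
\]
Estimate the first term in $L^1L^\infty\times L^\infty L^2$. For the second, use Cauchy-Schwarz in $t\in[0,2R]$. Since $\gamma\ge\frac12+\delta$, \eqref{eq:pu} and \eqref{eq:E} give
\begin{equation}\label{eq:I}
\|Q(Z^Iu,\phi)\|_R+\|\phi\,\del Z^Iu\|_R\lesssim\eps E_R(\phi).
\end{equation}
Next let $\phi$ solve an inhomogeneous wave equation. By \eqref{eq:pv}, and \eqref{eq:C} with $\mu=1-\gamma<1/2$,
\begin{equation}\label{eq:II}
\|Q(\phi,Z^Iv)\|_R\lesssim\eps E_R(\phi),\qquad
\|\Gamma\phi\,\del Z^Iv\|_R\lesssim\eps C_R(\phi).
\end{equation}

Now expand the three terms of \eqref{eq:boot}.
\begin{itemize}
\item $Z^{\le14}Q$ is a combination of terms $Q(Z^Iu,Z^Jv)$ with $|I|+|J|\le14$. Use \eqref{eq:I} if $|I|\le7$, and \eqref{eq:II} otherwise.
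\item $\Gamma Z^{\le7}Q$ is a combination of such terms and of $Q(Z^Iu,\Gamma Z^Jv)$ and $Q(\Gamma Z^Iu,Z^Jv)$ with $|I|,|J|\le7$. Use \eqref{eq:I} and \eqref{eq:II}, respectively.
\item By \eqref{eq:null1}, $\tau|Z^{\le7}Q|\lesssim|\del Z^{\le7}u||\Gamma Z^{\le7}v|+|\Gamma Z^{\le7}u||\del Z^{\le7}v|$. Use \eqref{eq:I} and \eqref{eq:II}, respectively.
\end{itemize}
In every case, \eqref{eq:sizes} gives the bound $O(\eps^2R^\delta)$.
\end{proof}

On a bounded time interval, only finitely many shells meet the support of the solution. So the supremum over $R$ of $R^{-\delta}$ times the left side of \eqref{eq:boot} is continuous in $T$, and it vanishes at $T=0$. For small $\eps$, Proposition \ref{prop:improve} shows that \eqref{eq:boot} holds throughout the lifespan. By Lemma \ref{lem:decay}, $\del u$ and $\del v$ stay bounded. Hence the solution is global.

From now on we take $T=\infty$ and use Lemma \ref{lem:decay} with $(k,\gamma)=(4,1-\delta)$. Integrating \eqref{eq:pu} along rays from spatial infinity, we get
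\[
|u|\lesssim\eps\int_0^\infty\la s\ra^{-1/2}\la t-s\ra^{-1+\delta}\,ds\lesssim\eps\la t\ra^{-1/2+\delta}.
\]
Also, \eqref{eq:pu} contains the bound for $\del u$ in \eqref{eq:udecay} when $r\ge t/2$ or $t\le2$.

\subsection{Decay near the time axis}

It remains to bound $\del u$ for $r\le t/2$, and to bound $v-\vl$. Both estimates come from a gain of almost $R^{1/2}$ in the boosted equations. Fix $a$, and put $w=L_au$ and $z=L_av$. Then
\begin{equation}\label{eq:LF}
L_aF_i(u,v)=F_i(u,z)+F_i(w,v)+O(|Q|).
\end{equation}

\begin{lemma}\label{lem:dual}
For $m\in\{0,1\}$ and all $t\ge0$,
\[
\Big\|\int_0^te^{-is\Lambda_m}\big(\chi_RQ(u,z)\big)(s)\,ds\Big\|\lesssim\eps^2R^{-1/2+3\delta}.
\]
\end{lemma}

\begin{proof}
Pair the integral with $\bar g$, where $\|g\|=1$. The free solution $\psi=e^{-is\Lambda_m}(1-\Delta)^{-1}g$ satisfies $\|\psi\|+\|\del\psi\|\lesssim1$. The pairing equals $\int_0^t\!\int\psi\,(1-\Delta)(\chi_RQ(u,z))$. This is a combination of integrals
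\[
J=\int_0^t\!\!\int\tilde\chi\,\psi\,Q_{\alpha\beta}(\tilde u,\tilde z)\,dx\,ds,
\]
where a tilde denotes at most two spatial derivatives of $\chi_R$, $u$ or $z$. By \eqref{eq:sizes}, $E_R(\tilde z)\lesssim\eps R^\delta$.

Integrate by parts using $Q_{\alpha\beta}(\tilde u,\tilde z)=\del_\beta(\tilde z\del_\alpha\tilde u)-\del_\alpha(\tilde z\del_\beta\tilde u)$. The boundary terms, and the terms containing $\del\tilde\chi=O(R^{-1})$, are controlled by
\[
\|\tilde z\,\del\tilde u\,\psi\|_{L^\infty L^1(\Sigma_R)}\lesssim\eps^2R^{-1/2+\delta}.
\]
The remaining term is controlled by $\int_{\Sigma_R}|\tilde z||Q(\tilde u,\psi)|$. By \eqref{eq:null2}, \eqref{eq:pu} and $\rho\lesssim R$, this is at most a constant times
\[
\int_{\Sigma_R}D\tilde u\,|\tilde z||\del\psi|+\eps R^{-1/2+2\delta}\int_{\Sigma_R}\rho^{-1-\delta}|\tilde z||G\psi|.
\]
For the first integral, use $\|D\tilde u\|_{L^1L^\infty(\Sigma_R)}\lesssim\eps R^{-1/2+2\delta}$. For the second, use Cauchy-Schwarz, with \eqref{eq:E} for $\tilde z$ and \eqref{eq:flux} for $\psi$. Thus $|J|\lesssim\eps^2R^{-1/2+3\delta}$.
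\end{proof}

\begin{lemma}\label{lem:gain}
We have $R\|Q(w,v)\|_R+\|Yw\|_{L^\infty L^2(\Sigma_R)}\lesssim\eps R^{1/2+4\delta}$.
\end{lemma}

\begin{proof}
Let $\phi_R$ solve $-\Box\phi_R=\chi_RF_1(u,z)$ with zero data. Lemma \ref{lem:dual} and Duhamel's formula give $\|\del\phi_R(t)\|\lesssim\eps^2R^{-1/2+3\delta}$. It follows that
\[
\|Y\phi_R(t)\|\lesssim\eps^2R^{1/2+3\delta}\qquad\text{for all }t\ge0.
\]
For $t\le2R$ this holds by Hardy's inequality, because $\tau\lesssim R$ on the support. For $t\ge2R$ the function $\phi_R$ is free, and Lemma \ref{lem:L2}(ii) applies with $s=2R$. Only the $\phi_{R'}$ with $R'\le4R$ contribute on $\Sigma_R$, so $\phi=\sum_R\phi_R$ satisfies
\begin{equation}\label{eq:phi}
\|Y\phi\|_{L^\infty L^2(\Sigma_R)}\lesssim\eps^2R^{1/2+3\delta}.
\end{equation}

Put $y_R=R\|Q(w,v)\|_R$. By \eqref{eq:LF}, $-\Box(w-\phi)=F_1(w,v)+O(|Q|)$. By \eqref{eq:data} and the equation for $u$, $\|\tau\del w(0)\|\lesssim\eps$. Hence
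\begin{equation}\label{eq:Cw}
C_R(w-\phi)\lesssim\eps R^\delta+\sum_{R'\le R}y_{R'}.
\end{equation}
By \eqref{eq:null1},
\[
y_R\lesssim\|\Gamma(w-\phi)\,\del v\|_R+\|\Gamma\phi\,\del v\|_R+\|\del w\,\Gamma v\|_R.
\]
The first term is $O(\eps C_R(w-\phi))$ by \eqref{eq:II}. The second is $O(\eps^3R^{1/2+4\delta})$ by \eqref{eq:phi} and $|\del v|\lesssim\eps\tau^{-1+\delta}$. The third is $O(\eps^2R^{1/2+3\delta})$ by \eqref{eq:pv}, \eqref{eq:sizes}, and \eqref{eq:C} with $\mu=\frac12-\delta$. Therefore
\[
y_R\lesssim\eps\sum_{R'\le R}y_{R'}+\eps^2R^{1/2+4\delta}.
\]
The finite number $M_R=\max_{R'\le R}(R')^{-1/2-4\delta}y_{R'}$ thus satisfies $M_R\lesssim\eps M_R+\eps^2$. So $M_R\lesssim\eps^2$ for small $\eps$. The bound for $Yw$ follows from \eqref{eq:C}, \eqref{eq:phi} and \eqref{eq:Cw}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
\emph{The bound for $\del u$.} Let $t\ge2$ and $B=\{r\le t/2\}$. Using $t\del_a=L_a-x_a\del_t$ twice, we find on $B$ that $\Delta u=r^2t^{-2}\del_t^2u+O(t^{-1}|L\del u|)$. The wave equation then bounds $\del_t^2u$, and the same identity bounds the other second derivatives:
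\begin{equation}\label{eq:hess}
t|\del^2u|\lesssim|\del Lu|+|\del u|+t|Q|\lesssim|\del Lu|+t^\delta|\del u|\qquad\text{on }B.
\end{equation}
By \eqref{eq:D}, Lemma \ref{lem:gain}, \eqref{eq:C} and \eqref{eq:sizes},
\[
t\|\del Lu\|_{L^2(B)}\lesssim\|YLu\|_{L^2(B)}+\|Lu\|_{L^2(B)}\lesssim\eps t^{1/2+4\delta}.
\]
By \eqref{eq:pu}, $\|\del u\|_{L^2(B)}\lesssim\eps t^{-1/2+\delta}$ and $\|\nabla\del u\|_{L^\infty(B)}\lesssim\eps t^{-1+\delta}$. So \eqref{eq:hess} gives $\|\nabla\del u\|_{L^2(B)}\lesssim\eps t^{-3/2+4\delta}$. Morrey's inequality on $B$ with exponent $16/7$, followed by H\"older's inequality, yields
\[
\|\del u\|_{L^\infty(B)}\lesssim t^{-1}\|\del u\|_{L^2(B)}+t^{1/8}\|\nabla\del u\|_{L^2(B)}^{7/8}\|\nabla\del u\|_{L^\infty(B)}^{1/8}
\lesssim\eps t^{-21/16+4\delta}\le\eps t^{-5/4}.
\]
This completes the proof of \eqref{eq:udecay}.

\emph{The bound for $v$.} Fix $t$, and write $\Lambda=\Lambda_1$ and $H_R=\chi_RF_2(u,v)$. By Duhamel's formula,
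\[
v-\vl=\sum_R\operatorname{Im}\Lambda^{-1}e^{it\Lambda}f_R,\qquad f_R=\int_0^te^{-is\Lambda}H_R(s)\,ds.
\]
The plane wave $p=e^{-i(s\la\xi\ra+x\cdot\xi)}$ satisfies $\la\xi\ra\del_{\xi_a}p=L_ap$. Take the Fourier transform of $f_R$ and integrate by parts in $(s,x)$ to get
\begin{equation}\label{eq:profile}
\Lambda(x_af_R)=-i\int_0^te^{-is\Lambda}L_aH_R\,ds+i\Big[e^{-is\Lambda}(x_aH_R)\Big]_{s=0}^{s=t}.
\end{equation}
By \eqref{eq:LF}, $L_aH_R=\chi_RF_2(u,z)+\chi_RF_2(w,v)+O(1_{\Sigma_R}|Q|)$. Lemma \ref{lem:dual}, Lemma \ref{lem:gain} and \eqref{eq:boot} bound the three contributions to the integral by $O(\eps R^{-1/2+4\delta})$ in $L^2$. The boundary terms obey the same bound. Indeed, \eqref{eq:null1}, \eqref{eq:E}, \eqref{eq:C}, \eqref{eq:sizes} and Lemma \ref{lem:decay} give, with norms on a time slice of $\Sigma_R$,
\[
\|\tau Q\|\lesssim\|\Gamma u\|\,\|\del v\|_{L^\infty}+\|\del u\|_{L^\infty}\|\Gamma v\|\lesssim\eps^2R^{-1/2+\delta}.
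\]
Moreover, $\|H_R\|_{L^1H^2}\lesssim\eps R^{-1+\delta}$ by \eqref{eq:boot}. Each factor of $x$ on $f_R$ costs at most a factor $R$, because $s+r\lesssim R$ on the support of $H_R$. Altogether,
\[
\|\la r\ra f_R\|_{H^1}\lesssim\eps R^{-1/2+4\delta},\qquad\|\la r\ra^2f_R\|_{H^2}\lesssim\eps R^{1+\delta}.
\]
Now use $\|g\|_{L^1}\lesssim\|\la r\ra g\|^{7/8}\|\la r\ra^2g\|^{1/8}$, and $\|\la r\ra^jP_\lambda f\|\lesssim\lambda^{-j}\|\la r\ra^jf\|_{H^j}$ for $j=1,2$. They give
\[
\|P_\lambda f_R\|_{L^1}\lesssim\eps\lambda^{-9/8}R^{-5/16+4\delta}.
\]
By \eqref{eq:disp},
\[
|v-\vl|\lesssim\la t\ra^{-1}\sum_{R}\sum_{\lambda\ge1}\lambda\,\|P_\lambda f_R\|_{L^1}\lesssim\eps\la t\ra^{-1}.
\]
Together with Lemma \ref{lem:vlin}, this proves \eqref{eq:vdecay}.
\end{proof}

\end{document}
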